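\documentclass[11pt,letterpaper]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\heading}[1]{\par\vspace{1ex}\noindent\textbf{#1: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FV}{\mathcal{F}V}
\newcommand{\DV}{\mathcal{D}(V)}
\newcommand{\cat}{{:}}
\newcommand{\eps}{\varepsilon}

\title{Stationary Solutions of Equations with Memory:\\
Short Proofs of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Bakhtin and Mattingly on
It\^o equations whose drift depends on the infinite past. Existence of a
stationary solution comes from one maximal estimate, which places the time
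averages on closed sets of solutions. Uniqueness comes from testing an
invariant event on a single pair of pasts, and needs no ergodic theorem,
ergodic decomposition or coupling. The original proofs rely on three tacit
conditions. We state them and show by examples that none can be omitted.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{sde}
  dX(t)=a(\pi_tX)\,dt+dW(t)
\end{equation}
in $\R^d$, driven by a two-sided standard Wiener process $W$ with $W(0)=0$.
We write $C$, $C^-$ and $C^+$ for the spaces of continuous $\R^d$-valued
paths on $\R$, $(-\infty,0]$ and $[0,\infty)$, each with the topology of
locally uniform convergence. The past at time $t$ is the path
$\pi_tX=X(t+\cdot)\in C^-$, the future $\pi_+X\in C^+$ is the restriction of
$X$ to $[0,\infty)$, and the drift $a:C^-\to\R^d$ is Borel.

The study of stationary solutions of \eqref{sde} goes back to It\^o and Nisio
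\cite{IN64}. It was taken up again in \cite{EMS01,Bak03} in connection with the
stochastic Navier--Stokes equation. Bakhtin and Mattingly \cite{BM05} then
obtained existence from a Lyapunov function with memory, and uniqueness from
square integrable loss of memory. These are their Theorems 1 and 2, and they
are the results proved here. We do not revisit the corollaries and applications
in \cite{BM05}. Later work recast the uniqueness argument as asymptotic
coupling \cite{HMS11,GMR17,Sch20,HMN21}, where one constructs a generalized
coupling and compares time averages along it. We know of no later proof of the
existence theorem.

For existence we use Krylov--Bogolyubov averages, as do \cite{IN64,BM05}. The
proof in \cite{BM05} passes through iterated moment bounds, increment
estimates, tightness in a weighted path space, and Burkholder and
Borel--Cantelli arguments for the limit law. It then refers to \cite{IN64} to
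identify the limit as a solution. We instead prove one estimate before taking
the limit. It confines the past to a closed set on which the drift is bounded
and continuous. Boundedness gives tightness. Continuity makes \eqref{sde} a
closed condition, which survives the limit by the portmanteau theorem.

For uniqueness, \cite{BM05} uses truncated auxiliary equations on an infinite
horizon, a disintegration over $X(0)$, Birkhoff's theorem and the ergodic
decomposition. We use none of these. An invariant event can be read off from
the past and also from the future. If it is nontrivial, we find two pasts with
the same endpoint such that the event is certain after one and impossible after
the other. A likelihood ratio with a positive limit rules this out.

Several ingredients are borrowed. Reading an invariant event in both time
directions is the idea of Hopf's argument, and it is familiar for chains with
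infinite memory \cite{FM05}. Scheutzow \cite{Sch20} uses a level set of a
density in place of the ergodic decomposition. Lemma~\ref{l:local} is the
finite-horizon Girsanov formula of \cite{Ers72,LS72}. Lemma~\ref{l:compare} is
the easy half of the criterion of Kabanov, Liptser and Shiryaev \cite{KLS79},
whose discrete form was applied to uniqueness of $g$-measures by Johansson,
\"Oberg and Pollicott \cite{JOP07}; see also \cite{GGT25}. We prove all of these
ingredients, assuming only textbook facts on weak convergence \cite{Bil68} and
continuous martingales \cite{RY99}.

Section~\ref{s:def} states the theorems and Sections~\ref{s:ex}--\ref{s:un}
prove them. Section~\ref{s:examples} is independent of the proofs. It shows why
the printed statements in \cite{BM05} have to be amended.

\section{Definitions and Main Results}\label{s:def}

Let $(X,W)$ be the coordinates on $\Omega=C\times C$, and define the shifts
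$\theta_u(X,W)=(X(u+\cdot),\,W(u+\cdot)-W(u))$.

\heading{Solutions} A probability measure on $\Omega$ is a \textsc{solution} of
\eqref{sde} on an interval if
\begin{enumerate}
\item $W$ is a standard Wiener process;
\item for each $t\in\R$, the increments of $W$ after $t$ are independent of the
$\sigma$-algebra generated by $\pi_tX$ and the increments of $W$ before $t$;
\item almost surely, for all $s<t$ in the interval,
\begin{equation}\label{integral}
  X(t)-X(s)=\int_s^t a(\pi_uX)\,du+W(t)-W(s).
\end{equation}
\end{enumerate}
A solution on $\R$ is \textsc{stationary} if every $\theta_u$ preserves it. For
$\G\subset C$, it is \textsc{$\G$-valued} if $X\in\G$ almost surely. A
\textsc{solution from} $x\in C^-$ is a solution on $[0,\infty)$ with $\pi_0X=x$.

\heading{Lyapunov Functions} A Borel function $V:C^-\to[0,\infty]$ is a
\textsc{Lyapunov function} if there are positive constants
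$C_0,\dots,C_3,l,\gamma$ and a constant $0\le\delta<(1+\gamma)/2$ with the
following properties. First, $V(x)\ge C_0|x(0)|^l$. Second, along any solution
for which $V_t=V(\pi_tX)$ is initially finite, it remains finite and
\begin{equation}\label{lyap}
  dV_t=h_t\,dt+f_t\,d\widetilde W(t),\qquad
  h_t\le C_1-C_2V_t^\gamma,\qquad |f_t|\le C_3V_t^\delta .
\end{equation}
Here $h_t,f_t$ are functions of $\pi_tX$, and $\widetilde W$ is a scalar Wiener
process in the filtration of the solution. A solution is \textsc{$\DV$-valued}
if almost surely $V_t<\infty$ for all $t$.

\heading{Nice Paths} Let $C^-_\rho$ be the set of pasts with finite norm
$\|x\|_\rho=\sup_{t\le0}|x(t)|/(1+|t|^\rho)$. For $t\le0$ put
\[
  \FV(x,t)=\int_t^0V(\pi_sx)^\gamma\,ds-\frac{C_1}{C_2}|t| .
\]
The set $\mathcal N_r$ of \textsc{nice paths} consists of those $x$ for which
\[
  N_r(x)=\sup_{t\le0}\frac{V(\pi_tx)+\FV(x,t)^+}{1+|t|^r}<\infty .
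\]
The drift is \textsc{locally Lipschitz on} $C^-_\rho\cap\mathcal N_r$ if it is
Lipschitz for $\|\cdot\|_\rho$ on each set $\{x:\|x\|_\rho+N_r(x)<K\}$. (In
\cite{BM05} these sets are written with upper limits. Using suprema only
weakens the requirement.)

\heading{The Cauchy Problem} A past \textsc{averages well} if
$\limsup_{t\to-\infty}\FV(x,t)/|t|\le0$. The standing assumption of \cite{BM05}
is that, for some $\rho_0>0$, there is a pathwise unique strong solution from
every $x\in C^-_{\rho_0}$ that averages well. The proof there also takes as
given a solution from the past $x_0$ of Theorem~\ref{t:ex}. We assume only that
these solutions exist, and we use this only in Theorem~\ref{t:ex}.

\heading{Regular Solutions} If $x\in C^-$ and $y\in C^+$ agree at $0$, let
$x\cat y\in C$ be the path with past $x$ and future $y$, and put
$b_x(t,y)=a(\pi_t(x\cat y))$. A stationary solution is \textsc{regular} if, with
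$x=\pi_0X$, the condition
\begin{equation}\label{regular}
  \int_0^t|b_x(s,y)|^2\,ds<\infty\quad\text{for all }t>0
\end{equation}
holds almost surely both for $y=\pi_+X$ and for $y$ equal to $X(0)$ plus an
independent Wiener process. This is automatic if, for instance, the pasts lie
in $C^-_\rho$ and $a$ is bounded on bounded subsets of $C^-_\rho$.

\begin{theorem}\label{t:ex}
Let $V$ be a Lyapunov function with $\bar V=\sup_{t\le0}V(\pi_tx_0)<\infty$ for
some $x_0\in C^-$. Suppose that
\begin{equation}\label{growth}
  |a(x)|\le K_*+\int_{(-\infty,0]}V(\pi_sx)^\beta\,\nu(ds),\qquad x\in C^-,
\end{equation}
for some $K_*,\beta>0$ and a finite measure $\nu$. Suppose also that, for some
$\rho>0$ and $r>\frac12$, the drift is locally Lipschitz on
$C^-_\rho\cap\mathcal N_r$ and $V$ is lower semicontinuous on
$(C^-_\rho,\|\cdot\|_\rho)$. Then \eqref{sde} has a stationary $\DV$-valued
solution.
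\end{theorem}

\begin{theorem}\label{t:un}
Let $\G\subset C$, and let $\A\subset C^-$ and $\B\subset C^+$ be Borel sets
such that
\begin{enumerate}
\item every regular $\G$-valued stationary solution $Q$ satisfies
$Q\{\pi_0X\in\A\}=1$ and $Q\{\pi_+X\in\B\}>0$;
\item whenever $x_1,x_2\in\A$, $y\in\B$ and $x_1(0)=x_2(0)=y(0)$,
\begin{equation}\label{memory}
  \int_0^\infty|b_{x_1}(t,y)-b_{x_2}(t,y)|^2\,dt<\infty .
\end{equation}
\end{enumerate}
Then \eqref{sde} has at most one regular $\G$-valued stationary solution.
\end{theorem}

\heading{Remark} Theorem 2 of \cite{BM05} is stated for increasing sequences
$\A_n$, $\B_n$. It requires the integrand in \eqref{memory} to be bounded on
$\A_n\times\A_n\times\B_n$ by an integrable function $\mathcal K_n(t)$. That case
follows by taking $\A=\bigcup\A_n$ and $\B=\bigcup\B_n$. No uniform bound is
needed here.

\heading{Remark} Three conditions above are missing from the printed statements
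of \cite{BM05}, although the proofs there use them.
\begin{enumerate}
\item[(a)] $V$ is lower semicontinuous. Lemma 3.4 of \cite{BM05} passes upper
bounds on $V$ to a weak limit. The Lyapunov functions in Section 6 of that paper
are lower semicontinuous by Fatou's lemma.
\item[(b)] Nice paths are defined by $\FV^+$ rather than $|\FV|$. The proof of
the same lemma bounds $\FV$ from above only. For $r\ge1$ the two definitions
agree.
\item[(c)] Solutions are regular. The proof of Theorem 7 of \cite{BM05} uses
both cases of \eqref{regular} when it removes its truncation.
\end{enumerate}
By Section~\ref{s:examples}, Theorem~\ref{t:ex} is false without (a) or without
(b), and Theorem~\ref{t:un} is false without (c).

\section{Existence of Stationary Solutions}\label{s:ex}

Assume the hypotheses of Theorem~\ref{t:ex}. Since $N_r\le2N_{r'}$ for $r'<r$,
we may suppose $\frac12<r<1$. Fix $\alpha\in(0,\frac12)$ with
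$\alpha/l<\min(\rho,\rho_0)$. Let $S_K$ be the set of pasts satisfying
\begin{equation}\label{SK}
  V(\pi_{-s}x)\le K(1+s)^\alpha,\qquad \FV(x,-s)\le K(1+s)^r
\end{equation}
for all $s\ge0$. Let $S_K^L$ be the larger set on which the second inequality is
required only for $s\le L$. Every path in $S_K$ averages well and lies in
$C^-_{\rho_0}$, so there is a solution from it.

\begin{lemma}\label{l:closed}
The sets $S_K^L$ and $S_K$ are closed in $C^-$, and the restriction of $a$ to
$S_K$ is bounded and continuous. Given $K$ and $n$, there is $K'$ such that
$\pi_{-u}S_K\subset S_{K'}$ for $0\le u\le n$.
\end{lemma}

\begin{proof}
On $S_K^L$ we have $|x(-s)|\le(K/C_0)^{1/l}(1+s)^{\alpha/l}$, which is
$o(s^\rho)$ uniformly in $x$. Hence a locally uniformly convergent sequence in
$S_K^L$ converges in $\|\cdot\|_\rho$, and so does its image under each
$\pi_{-s}$. By lower semicontinuity and Fatou's lemma the limit is in $S_K^L$.
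Thus $S_K^L$ and $S_K=\bigcap_LS_K^L$ are closed. As $\|x\|_\rho+N_r(x)$ is
bounded on $S_K$, the drift is Lipschitz there for $\|\cdot\|_\rho$, hence
bounded and continuous. The last claim follows from $1+s+u\le(1+n)(1+s)$ and
$\FV(\pi_{-u}x,-s)\le\FV(x,-s-u)+uC_1/C_2$.
\end{proof}

In the next two lemmas, $\PP$ is a solution from a past $x$ which satisfies the
first inequality of \eqref{SK} for all $s\ge0$, with some constant $K_0$. For
$T\in\N$ let $\tau$ be an independent time, uniform on $[0,T]$, and let $Q_T$ be
the law of $\theta_\tau(X,W)$. Comparing the laws of $\tau$ and $\tau+u$ gives,
for every event $E$,
\begin{equation}\label{almost}
  |Q_T(\theta_u^{-1}E)-Q_T(E)|\le|u|/T .
\end{equation}
The following lemma is the main estimate.

\begin{lemma}\label{l:main}
For every $p\ge0$ we have $\sup_T\E V_\tau^p<\infty$. For every $\eps>0$ there
is $K$ such that $\PP\{\pi_\tau X\in S_K^\tau\}\ge1-\eps$ for all $T$. If
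$x\in S_{K_0}$, the same holds with $S_K$ in place of $S_K^\tau$.
\end{lemma}

\begin{proof}
Let $m\ge2$. By It\^o's formula and \eqref{lyap}, the drift of $V_t^m$ is at most
\[
  mV_t^{m-1}(C_1-C_2V_t^\gamma)+\tfrac12m(m-1)C_3^2V_t^{m-2+2\delta}
  \le k_m-V_t^{m-1}
\]
for some constant $k_m>0$, because $m-1+\gamma$ exceeds the other exponents. So
$V_t^m+\int_0^tV_s^{m-1}ds-k_mt$ is a local supermartingale. It is bounded below
on bounded intervals, hence a supermartingale. This gives
$\E V_\tau^{m-1}\le V(x)^m+k_m$ and proves the first claim. Consequently there
are constants $c_p$ such that, for all $u\ge0$ and all $T$,
\[
  \E V^p_{(\tau-u)^+}\le V(x)^p+\E V_\tau^p\le c_p .
\]

Fix $m>1/\alpha$, and put $M_t=\int_0^tf_s\,d\widetilde W(s)$ and
$J_L=[(\tau-L)^+,\tau]$. Conditionally on $\tau$, apply Doob's maximal
inequalities on $J_L$ to the nonnegative supermartingale $V_t^m+k_m(\tau-t)$ and
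to the square integrable martingale $M_t-M_{(\tau-L)^+}$. Averaging over $\tau$,
we get
\begin{align*}
  \PP\Big\{\sup_{t\in J_L}V_t>\lambda L^\alpha\Big\}
    &\le\frac{c_m+k_mL}{\lambda^mL^{m\alpha}},\\
  \PP\Big\{\sup_{t\in J_L}|M_\tau-M_t|>\lambda L^r\Big\}
    &\le\frac{4C_3^2c_{2\delta}L}{\lambda^2L^{2r}} .
\end{align*}
Since $m\alpha>1$ and $2r>1$, both bounds are summable over $L=1,2,4,\dots$.
Choose $\lambda$, independent of $T$, so that their total is at most $\eps$, and
suppose that none of these events occurs.

For $0\le s\le\tau$ take a dyadic $L$ with $1+s\le L\le2(1+s)$. Then
$V_{\tau-s}\le2\lambda(1+s)^\alpha$, and integrating \eqref{lyap} over
$[\tau-s,\tau]$ gives
\[
  C_2\,\FV(\pi_\tau X,-s)\le V_{\tau-s}+M_\tau-M_{\tau-s}\le4\lambda(1+s)^r .
\]
For $s>\tau$ we have $V_{\tau-s}\le K_0(1+s)^\alpha$ by the assumption on $x$.
This proves the second claim. The third follows because
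$\FV(\pi_\tau X,-s)=\FV(\pi_\tau X,-\tau)+\FV(x,\tau-s)$ for $s>\tau$.
\end{proof}

\begin{lemma}\label{l:limit}
Let $D_n=\int_{-n}^n|a(\pi_tX)|^2dt$, and suppose that for every $n$
\[
  \lim_{R\to\infty}\limsup_{T\to\infty}Q_T\{D_n>R\}=0 .
\]
Then a subsequence of $(Q_T)$ converges weakly. Its limit is shift invariant and
satisfies conditions 1 and 2 in the definition of a solution.
\end{lemma}

\begin{proof}
Under $Q_T$ the law of $W$ is fixed, and $X(0)$ is bounded in probability by
Lemma~\ref{l:main}. With probability at least $1-n/T$, equation \eqref{integral}
holds on $[-n,n]$. In that case $X-W$ is $\frac12$-H\"older there with constant
$D_n^{1/2}$, by the Cauchy--Schwarz inequality. So the sequence is tight by the
Arzel\`a--Ascoli criterion. Any limit is invariant by \eqref{almost}. Conditions
1 and 2 hold for each $Q_T$, and they pass to the limit because weak limits of
product laws are product laws.
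\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
The past $x_0$ need not be nice, so we first find one that is. Start from
$x=x_0$. Uniformly in $T$ and in $u\le n$,
\[
  \E V_{\tau+u}^{2\beta}\le\bar V^{2\beta}+\frac1T\,\E\int_0^{T+n}V_t^{2\beta}dt
  \le\bar V^{2\beta}+(1+n)c_{2\beta}.
\]
By \eqref{growth} and Minkowski's inequality, $\sup_T\E_{Q_T}D_n<\infty$, so
Lemma~\ref{l:limit} gives a limit $Q'$. Take $K$ from Lemma~\ref{l:main} with
$\eps=\frac12$. As $S_K^L$ is closed and $\PP\{\tau<L\}\to0$, the portmanteau
theorem gives $Q'\{\pi_0X\in S_K^L\}\ge\frac12$ for every $L$. Letting
$L\to\infty$ shows that $S_K$ contains some path $x_1$.

Now start from $x=x_1$. Fix $\eps$ and $n$, take $K$ from the last claim of
Lemma~\ref{l:main}, and put
\[
  \Gamma=\{(X,W)\in\Omega:\ \pi_nX\in S_K\text{ and \eqref{integral} holds on }[-n,n]\}.
\]
By \eqref{almost}, $Q_T(\Gamma)\ge1-\eps-2n/T$. On $\Gamma$ all the pasts
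$\pi_tX$ with $|t|\le n$ lie in one set $S_{K'}$, on which $a$ is bounded and
continuous. Hence $D_n$ is bounded on $\Gamma$, and $\Gamma$ is closed by
dominated convergence. As $\eps$ and $n$ are arbitrary, the first fact lets us
take a limit $Q$ by Lemma~\ref{l:limit}. The second gives $Q(\Gamma)\ge1-\eps$.
So $Q$-almost surely \eqref{integral} holds on all of $\R$ and every $V_t$ is
finite.
\end{proof}

\heading{Remark} If $\bar V^\gamma\le C_1/C_2$, we can take $x_1=x_0$. The first
paragraph of the proof and the hypothesis \eqref{growth} are then unnecessary.

\section{Properties of Stationary Solutions}\label{s:prop}

Fix a regular stationary solution $Q$. Let $P_x$ be the conditional law of
$\pi_+X$ given $\pi_0X=x$. We denote by $y$ the coordinate process on $C^+$ and
by $\mathcal C_t$ the $\sigma$-algebra it generates up to time $t$.

\subsection{The Future Given the Past}

\begin{lemma}\label{l:local}
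For almost every past $x$, the process
$w_x(t)=y(t)-x(0)-\int_0^tb_x(s,y)\,ds$ is a Wiener process for $(\mathcal C_t)$
under $P_x$. Moreover, on each $\mathcal C_t$ the law $P_x$ is equivalent to
Wiener measure started at $x(0)$, with density
\[
  Z_t^x=\exp\Big(\int_0^tb_x\cdot dy-\frac12\int_0^t|b_x|^2ds\Big).
\]
\end{lemma}

\begin{proof}
The first claim is the definition of a solution, conditioned on $\pi_0X$. Let
$\zeta_R=\inf\{t:\int_0^t|b_x|^2ds\ge R\}$. Stopped at $\zeta_R$, the martingale
$\int b_x\cdot dw_x$ has bounded quadratic variation, so Girsanov's theorem
applies. It says that weighting $P_x$ by $1/Z^x_{t\wedge\zeta_R}$ makes $y$ a
Wiener process up to time $t\wedge\zeta_R$. This is the density formula on
$\{\zeta_R>t\}$. By \eqref{regular}, these events increase as $R\to\infty$ to an
event of probability one under both measures.
\end{proof}

\subsection{Invariant Events}

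An event $I\in\sigma(X)$ is \textsc{invariant} if
$Q(I\,\triangle\,\theta_u^{-1}I)=0$ for every $u\in\R$.

\begin{lemma}\label{l:inv}
If $I$ is invariant, there are Borel sets $I^\pm\subset C^\pm$ such that, up to
null sets,
\[
  I=\{\pi_0X\in I^-\}=\{\pi_+X\in I^+\}.
\]
If also $Q(I)>0$, then $Q(I\cap\{X(0)\in\cdot\,\})$ is equivalent to Lebesgue
measure.
\end{lemma}

\begin{proof}
Approximate $I$ in measure by an event depending only on $X|_{[-n,n]}$. A shift
by $\pm n$ moves that event into the past or into the future without changing
the error. This proves the first claim. By invariance, for Borel $E\subset\R^d$,
\[
  Q(I\cap\{X(0)\in E\})=Q(I\cap\{X(1)\in E\})
  =\int_{I^-}P_x\{y(1)\in E\}\,Q\{\pi_0X\in dx\}.
\]
By Lemma~\ref{l:local}, this vanishes exactly when $E$ is Lebesgue null.
\end{proof}

\section{Uniqueness of Stationary Solutions}\label{s:un}

Theorem~\ref{t:un} reduces to a zero--one law for a single solution.

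\begin{lemma}\label{l:01}
Under the hypotheses of Theorem~\ref{t:un}, let $Q$ be a regular $\G$-valued
stationary solution. Then every invariant event has probability $0$ or $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:un}]
If $Q_1$ and $Q_2$ are regular $\G$-valued stationary solutions, then so is
$Q=\frac12(Q_1+Q_2)$. (Independence survives the mixing because the future
increments of $W$ have the same law under both.) Let $g$ be the density of the
law of $X$ under $Q_1$ with respect to its law under $Q$. Both laws are shift
invariant, so $\{g(X)>1\}$ is an invariant event. Since $\E_Qg(X)=1$, this event
cannot have probability one. By Lemma~\ref{l:01} it is null, and therefore $g=1$
almost surely. Thus $X$ has the same law under $Q_1$ and $Q_2$. By
\eqref{integral}, $W$ is a function of $X$, so $Q_1=Q_2$.
\end{proof}

The proof of the zero--one law uses the following comparison of two pasts.

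\begin{lemma}\label{l:compare}
Let $x_1,x_2$ satisfy the conclusions of Lemma~\ref{l:local}, with
$x_1(0)=x_2(0)$. If $P_{x_2}(E)=0$, then
$P_{x_1}\{y\in E:\eqref{memory}\text{ holds}\}=0$.
\end{lemma}

\begin{proof}
On $\mathcal C_t$ the density of $P_{x_2}$ with respect to $P_{x_1}$ is
\[
  \Lambda_t=Z_t^{x_2}/Z_t^{x_1}=\exp\big(Y_t-\tfrac12\langle Y\rangle_t\big),
  \qquad Y_t=\int_0^t(b_{x_2}-b_{x_1})\cdot dw_{x_1}.
\]
This positive $P_{x_1}$-martingale converges almost surely to some
$\Lambda_\infty$. Fatou's lemma gives $\int_E\Lambda_\infty\,dP_{x_1}\le P_{x_2}(E)$
for $E\in\bigcup_t\mathcal C_t$, and the monotone class theorem extends this to
all Borel $E$. A continuous local martingale has a finite limit almost surely
where its total quadratic variation is finite \cite[Chapter IV]{RY99}. Since
$\langle Y\rangle_\infty$ is the integral in \eqref{memory}, we have
$\Lambda_\infty>0$ almost surely where \eqref{memory} holds.
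\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:01}]
Suppose that $I$ is invariant and $0<Q(I)<1$. Replacing $I$ by its complement if
necessary, assume $Q(I\cap\{\pi_+X\in\B\})>0$. By Lemma~\ref{l:inv} there is a
Borel set $\A'\subset\A$ of full measure on which Lemma~\ref{l:local} applies and
\[
  P_x(I^+)=\mathbf 1_{I^-}(x).
\]
The set $\{x\in\A'\cap I^-:P_x(\B)>0\}$ has positive measure, so it contains a
compact set $H$ of positive measure. The set of endpoints $E=\{x(0):x\in H\}$ is
compact, and $Q(I\cap\{X(0)\in E\})>0$. Applying Lemma~\ref{l:inv} to $I$ and to
$I^c$, we get $Q(I^c\cap\{X(0)\in E\})>0$.

Hence some $x_2\in\A'\setminus I^-$ has the same endpoint as some $x_1\in H$. For
this pair, $P_{x_2}(I^+)=0$ and $P_{x_1}(I^+\cap\B)>0$. Since \eqref{memory} holds
for every $y\in\B$ starting at $x_1(0)$, this contradicts Lemma~\ref{l:compare}.
\end{proof}

\section{Two Examples}\label{s:examples}

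We now show that conditions (a)--(c) of Section~\ref{s:def} cannot be omitted.
In both examples $d=1$, and there is a pathwise unique strong solution from every
past.

\subsection{An Equation with No Stationary Solution}

Put
\[
  q(x)=\limsup_{T\to\infty}\frac1T\int_{-T}^0x(s)^2ds,\qquad
  \chi(x)=\mathbf 1_{\{q(x)<1\}},\qquad a(x)=\chi(x)-x(0).
\]
Along any path, $\chi(\pi_tX)$ does not depend on $t$, so the Cauchy problem is
linear. By variation of constants, a stationary solution would have the form
$X(t)=\chi+\int_{-\infty}^te^{s-t}dW(s)$. Then $q=\chi^2+\frac12$ almost surely,
which contradicts the definition of $\chi$ whether $\chi=0$ or $\chi=1$. So there
is no stationary solution. We now take $r=\frac34$, $\gamma=1$, $\delta=\frac12$
and $x_0\equiv\frac12$, and give two Lyapunov functions. For both,
$|a|\le1+V^{1/2}$ and $\bar V<\infty$.

For (a), let $V(x)=1+(x(0)-\chi(x))^2\ge\frac12x(0)^2$. Its drift is $3-2V$, so we
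may take $C_1=\frac72$ and $C_2=2$. Along a nice path the upper time average of
$V$ is at most $\frac74$. If $\chi=0$, that average is $1+q\ge2$. Hence
$a(x)=1-x(0)$ on nice paths, and every hypothesis of Theorem~\ref{t:ex} holds
except lower semicontinuity.

For (b), let $V(x)=x(0)^2$, which is continuous. Its drift is at most $2-V$, so we
may take $C_1=3$ and $C_2=1$. If nice paths are defined with $|\FV|$, they all
have $q=3$, and $a(x)=-x(0)$ on them. With that definition every hypothesis of
Theorem~\ref{t:ex} holds.

\subsection{An Equation with Two Stationary Solutions}

For (c), let $\A\subset C^-$ and $\G\subset C$ be the sets of paths without zeros,
and let $\B=C^+$. Put $a(x)=1/x(0)-x(0)$ on $\A$ and $a(x)=-x(0)$ elsewhere. From
a past outside $\A$ the solution is an Ornstein--Uhlenbeck process. From a past in
$\A$ it is, up to sign, the radial part of a three-dimensional Ornstein--Uhlenbeck
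process, and it never vanishes. Every $\G$-valued solution has its past in $\A$,
and the integrand in \eqref{memory} is identically zero. Yet if $U$ is the
stationary solution of $dU=-U\,dt+d\widehat W$ in $\R^3$, then $|U|$ and $-|U|$
give two different $\G$-valued stationary solutions.

\end{document}
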